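\documentclass[12pt]{amsart}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{THE COMPLEX OF CONNECTED GRAPHS, FILTERED BY DISTANCES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vassiliev's description of the homology of the
complex of connected graphs. The graphs are sorted by the distances of their
vertices from a fixed one. An edge between two equidistant vertices does not
affect these distances, so everything cancels except the paths starting at the
fixed vertex. This gives the vanishing, the rank and the basis at once. The
same argument determines the homotopy type and applies to graphs with colored
vertices.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $A$ of $k \geq 2$ points. By a {\em graph} we mean a set of
two-element subsets of $A$, called edges; every point of $A$ counts as a
vertex. The nonempty graphs are the faces of a simplex $\Delta(A)$, and the
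disconnected ones form a subcomplex $M(A)$.

\medskip \noindent
{\bf Definition} (see [V]). The quotient $K(A) = \Delta(A)/M(A)$ is the {\it
complex of connected graphs}.
\medskip

As a chain complex, $K(A)$ has one generator $e_1 \wedge \dots \wedge e_m$, of
dimension $m-1$, for each connected graph $\{e_1, \dots, e_m\}$. Its boundary
operator is
$$ \partial(e_1 \wedge \dots \wedge e_m) = \sum_{i=1}^m (-1)^{i-1}\,
e_1 \wedge \dots \wedge \widehat{e_i} \wedge \dots \wedge e_m , $$
where disconnected graphs are replaced by zero. All chains below have
coefficients in an arbitrary abelian group $G$.

\medskip \noindent
{\bf Theorem 1} (see [V]). {\it The homology of $K(A)$ is concentrated in
dimension $k-2$, where it is isomorphic to $G^{(k-1)!}$.}
\medskip

Fix a {\em root} $* \in A$. A {\em rooted path} is a graph of the form
$\{a_0a_1, a_1a_2, \dots, a_{k-2}a_{k-1}\}$, where $a_0 = *, a_1, \dots,
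a_{k-1}$ is an ordering of $A$. There are $(k-1)!$ rooted paths.

\medskip \noindent
{\bf Theorem 2} (see [V]). {\it The rooted paths are cycles, and each element
of $H_{k-2}(K(A),G)$ is represented by exactly one linear combination of them
with coefficients in $G$.}
\medskip

Several proofs of Theorem 1 are known. Vassiliev [V] derives the vanishing
from the topology of plane arrangements, finds the rank by passing to a
complex of partitions, and then obtains Theorem 2 by modifying trees. One can
also combine the crosscut theorem with the known homology of the partition
lattice, see [F] and [BBLSW, Proposition 2.1], or construct a discrete Morse
matching in successive stages, see [Fo], [J]. B\"okstedt and Minuz [BM,
Section 8] use induction by deletion and contraction of edges, allowing loops
and multiple edges.

The shortest earlier argument known to us is an induction of a kind familiar
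from work on graph complexes; we do not know its author. One identifies the
subcomplex where $*$ is a leaf with $k-1$ shifted copies of $K(A \setminus *)$,
proves the quotient acyclic by filtering it by the neighbors of $*$, and
repeats with a new root in each copy.

The proof in Section 2 needs only one filtration and one cancellation. It
involves no induction on $k$ and no comparison with graphs on other vertex
sets, and it quotes nothing beyond the exact homology sequence of a pair.

The underlying combinatorial idea is due to O.~Penrose [P]; see also [FP,
Section 4.1]. To evaluate alternating sums over connected graphs, he assigned
to each graph a spanning tree built from the distances to a root, and used the
fact that edges between equidistant vertices can be added freely. Particular
edges of this kind also occur in the modifications of trees in [V, Lemmas 4
and 5]. What we add is that the distances alone, without a choice of tree,
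define a filtration compatible with $\partial$, so that Penrose's cancellation
computes the homology as well as the Euler characteristic. We have not found
this argument in the literature.

The same cancellation can be carried out geometrically. The homotopy type in
the next theorem is known, cf.\ [BBLSW], [Fo].

\medskip \noindent
{\bf Theorem 3}. {\it For $k \geq 3$, the simplex $\Delta(A)$ collapses onto
the union of $M(A)$ and the faces given by the rooted paths. Hence the space
$\Delta(A)/M(A)$ is homotopy equivalent to a wedge of $(k-1)!$ spheres of
dimension $k-2$.}
\medskip

Finally, let $\Theta$ be any graph on $A$, and let $K(\Theta) \subset K(A)$ be
the subcomplex generated by the connected graphs contained in $\Theta$.

\medskip \noindent
{\bf Definition}. A {\it layering} of $\Theta$ is an ordered partition of $A$
into nonempty sets $L_0 = \{*\}, L_1, \dots, L_m$ such that no edge of
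$\Theta$ lies inside any $L_i$, and each vertex of $L_i$, $i \geq 1$, is
joined to $L_{i-1}$ by an edge of $\Theta$. Choosing one such edge for each
vertex $a \neq *$, we get a {\it tree of the layering}.

\medskip \noindent
{\bf Theorem 4}. {\it The homology of $K(\Theta)$ is concentrated in dimension
$k-2$. If one tree is chosen for each layering of $\Theta$, then these trees
form a basis of it, in the sense of Theorem 2.}
\medskip

The vanishing here is also known, see [BM], and for suitable choices the basic
trees are those counted by Penrose.

Suppose that the points of $A$ are colored and that $\Theta$ consists of all
edges with ends of different colors. Then $K(\Theta)$ is the complex of
connected graphs with colored vertices. Reading off the layerings, we obtain
Theorem 5 of [V] together with the rank.

\medskip \noindent
{\bf Corollary}. {\it The complex of connected graphs with colored vertices
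has homology only in dimension $k-2$. This group is $G^N$, where $N$ is the
number of ordered partitions of $A$ into nonempty one-colored sets such that
the first set is $\{*\}$ and consecutive sets have different colors.}

\section{Distances from the root. Proofs of Theorems 1, 2}

For a connected graph $\Gamma$, let $d_\Gamma(a)$ be the number of edges in a
shortest path from $*$ to $a$. We call $d_\Gamma$ the {\em distance function}
of $\Gamma$, and $w(\Gamma) = \sum_{a \in A} d_\Gamma(a)$ its {\em weight}.

\medskip \noindent
{\bf Lemma}. {\it Let $\Gamma$ be a connected graph.
\smallskip

$(a)$ If a connected graph is obtained from $\Gamma$ by deleting edges, then
it has either the same distance function or a greater weight.
\smallskip

$(b)$ If $a \neq b$ and $d_\Gamma(a) = d_\Gamma(b)$, then adding or deleting
the edge $ab$ gives a connected graph with the same distance function.
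\smallskip

$(c)$ The function $d_\Gamma$ is injective if and only if $\Gamma$ is a rooted
path.}

\medskip \noindent
{\bf Proof.} (a) Deleting edges cannot decrease any distance.

(b) Along a shortest path from $*$, the function $d_\Gamma$ grows at every
step. So no such path uses $ab$, and deleting $ab$ changes no distance. After
adding $ab$, the function $d_\Gamma$ still changes by at most $1$ along each
edge, so no vertex gets closer to $*$.

(c) The values of $d_\Gamma$ are consecutive integers starting from $0$. If
they are distinct, they order the vertices, and an edge can only join
neighbors in this order. All these $k-1$ edges are present, because $\Gamma$
is connected. The converse is clear.

\medskip \noindent
{\bf Proof of Theorems 1 and 2.} Deleting any edge of a rooted path
disconnects it. Hence the rooted paths span a subcomplex $P \cong G^{(k-1)!}$
of $K(A)$, lying in dimension $k-2$ and having zero boundary operator. Both
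theorems will follow if the quotient $Q = K(A)/P$ is acyclic.

Let $F_p \subset Q$ be spanned by the graphs of weight at least $p$. By (a),
the $F_p$ form a finite decreasing filtration of $Q$ by subcomplexes, and
$F_p/F_{p+1}$ is a direct sum of complexes $K_d$, one for each distance
function $d$ of weight $p$ occurring in $Q$. Here $K_d$ is spanned by the
graphs with $d_\Gamma = d$, and its boundary operator keeps only the terms
with this distance function.

By (c), each of these functions $d$ takes equal values at two distinct
vertices $a, b$. Put $e = ab$. By (b), a graph without the edge $e$ is a
generator of $K_d$ if and only if its union with $e$ is one. So $K_d$ is a
cone with apex $e$: the formula $h(\Gamma) = e \wedge \Gamma$ defines an
operator on $K_d$, and the identity $\partial(e \wedge \Gamma) = \Gamma - e
\wedge \partial \Gamma$ holds there. That is,
$$ \partial h + h \partial = \mathrm{id} . $$
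Thus every $K_d$ is acyclic. By the exact sequences of the pairs $(F_p,
F_{p+1})$, so is $Q = F_0$. Theorems 1 and 2 are proved.

\medskip \noindent
{\it Example}. Let $A = \{*, a, b\}$. The graphs $\{*a, *b\}$ and $\{*a, *b,
ab\}$ both have $d(a) = d(b) = 1$, and they cancel. The other two connected
graphs are the rooted paths.

\section{The homotopy type. Proof of Theorem 3}

For each non-injective distance function $d$, fix an edge $e_d$ on whose ends
$d$ takes equal values. By (b) and (c), the connected graphs other than the
rooted paths split into pairs $(\Gamma, \Gamma \cup e_d)$, where $d =
d_\Gamma$ and $e_d \notin \Gamma$. Remove these pairs of faces from
$\Delta(A)$ in order of increasing weight, and, for equal weights, in order of
decreasing number of edges.

We check that each removal is an elementary collapse. Let $\Gamma'$ be a graph
strictly containing $\Gamma$ and different from $\Gamma \cup e_d$. It is
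connected and is not a tree, so it belongs to one of the pairs. By (a), either
$w(\Gamma') < w(\Gamma)$ or $d_{\Gamma'} = d$. In the second case the smaller
member of its pair is $\Gamma' \setminus e_d$, which strictly contains
$\Gamma$. In both cases $\Gamma'$ has already been removed, so $\Gamma$ is a
free face of $\Gamma \cup e_d$.

The resulting deformation retraction fixes $M(A)$, and therefore descends to
the quotient by $M(A)$. Each rooted path is a $(k-2)$-simplex with boundary in
$M(A)$, and gives one sphere of the wedge.

\section{Subgraphs of a given graph. Proof of Theorem 4}

Filter $K(\Theta)$ by weight. As in Section 2, the successive quotients are
direct sums of complexes $K_d(\Theta)$, spanned by the connected graphs
$\Gamma \subset \Theta$ with $d_\Gamma = d$. If $d$ takes equal values on the
ends of some edge of $\Theta$, then $K_d(\Theta)$ is a cone with this edge as
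apex, and is acyclic.

For any other $d$ that occurs, the level sets of $d$ form a layering. Every
layering arises in this way, from the distance function of any of its trees.
For $a \neq *$, let $E_a$ be the set of edges of $\Theta$ joining $a$ to the
level $d(a)-1$. A graph $\Gamma \subset \Theta$ has distance function $d$ if
and only if it is a union of nonempty subsets of the disjoint sets $E_a$, one
subset for each $a \neq *$. Indeed, if $d_\Gamma = d$, then every edge of
$\Gamma$ joins consecutive levels, and every $a \neq *$ has a neighbor in the
previous level. Conversely, in such a union one can descend from $a$ to $*$ in
$d(a)$ steps, and no faster.

Consequently, over $\Z$ and with the grading by the number of edges,
$K_d(\Theta)$ is the tensor product of the chain complexes of the $k-1$
simplices with vertex sets $E_a$. The inclusion of any vertex into a simplex
is a chain homotopy equivalence. Hence so is the inclusion into $K_d(\Theta)$
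of the subcomplex spanned by any one tree of the layering, and this remains
true with coefficients in $G$.

The chosen trees span a subcomplex of $K(\Theta)$ in dimension $k-2$ with zero
boundary operator. We have shown that its inclusion induces isomorphisms on
the homology of all successive quotients of the weight filtration. By the five
lemma, it induces an isomorphism in homology, and Theorem 4 is proved.

\bigskip

\centerline{\bf References}
\medskip

[BBLSW] E.~Babson, A.~Bj\"orner, S.~Linusson, J.~Shareshian, V.~Welker, {\it
Complexes of not $i$-connected graphs}, Topology, {\bf 38} (1999), 271--299;
arXiv:math/9705219. \smallskip

[BM] M.~B\"okstedt, E.~Minuz, {\it Graph cohomologies and rational homotopy
type of configuration spaces}, arXiv:1904.01452 (2019). \smallskip

[F] J.~Folkman, {\it The homology groups of a lattice}, J. Math. Mech., {\bf
15} (1966), 631--636. \smallskip

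[Fo] R.~Forman, {\it A user's guide to discrete Morse theory}, S\'em. Lothar.
Combin., {\bf 48} (2002), Article B48c. \smallskip

[FP] R.~Fern\'andez, A.~Procacci, {\it Cluster expansion for abstract polymer
models. New bounds from an old approach}, Comm. Math. Phys., {\bf 274} (2007),
123--140; arXiv:math-ph/0605041. \smallskip

[J] J.~Jonsson, {\it Simplicial Complexes of Graphs}, Lecture Notes in Math.,
{\bf 1928}, Springer, 2008. \smallskip

[P] O.~Penrose, {\it Convergence of fugacity expansions for classical
systems}. In: Statistical Mechanics: Foundations and Applications, T.A.~Bak,
ed., Benjamin, New York, 1967. \smallskip

[V] V.A.~Vassiliev, {\it Complexes of connected graphs}. In: The Gelfand
Mathematical Seminars, 1990--1992, Birkh\"auser, Boston, 1993, 223--235;
arXiv:1409.5999.

\end{document}
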